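# Exact and Asymptotic Gauge Group Statistics of Free Fermionic Heterotic Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask what it costs to count the free fermionic heterotic gauge models of a given layer and order that have a given gauge group. Robinson and Cleaver proposed a quantum search whose number of oracle calls is logarithmic in the number of models, but that search actually needs a linear number. We reach polylogarithmic cost by other means. Once the orders are factored, classical circuits of polylogarithmic size compute the exact counts, and conversely these counts factor integers. Shor's algorithm therefore gives quantum circuits of polylogarithmic size. We prove that the circuits exist without constructing them efficiently, and we give an explicit classical algorithm for orders with small prime factors. We also find the large-order frequencies in closed form, with and without supersymmetry, with an explicit error bound at every layer.

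## 1 Counting Gauge Groups on the Free Fermionic Landscape

The free fermionic construction [1] specifies a heterotic model by basis vectors and a matrix of GSO phases. Many inputs give the same physics, so random surveys are biased [2], and this led to a program of systematic enumeration [3]. The program has concentrated on *gauge models*, whose added basis vectors act only on the 22 complex fermions of the bosonic side. At layer one, the enumeration through order 32 found 68 gauge groups with $\mathcal N=4$ supersymmetry and 509 with $\mathcal N=0$ [4].

The number $B$ of input sets grows as a high power of the order, so enumeration soon stalls. Robinson and Cleaver [5] proposed finding the fraction with a given gauge group by quantum counting, at a claimed cost of $\log_2B+6$ calls to an unspecified oracle. The true cost of that procedure is about $64B$ calls.

Here we use the structure of the models in place of an oracle. Let the $L$ added basis vectors have orders $N_i$, and put $A=\prod_iN_i-1$. We prove two results.

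1. The frequency of each gauge group tends to an explicit limit as $A\to\infty$. Through layer six the error is $O(1/A)$ with an explicit constant, and at layer one this rate is sharp.
2. The exact counts have quantum circuits of size polynomial in $\log A$. With such circuits as the model of computation, the problem is equivalent to factoring.

Lattice descriptions of these strings, and the use of mass formulas for them, are well established [1, 6]. Chenevier [7] proved that cyclic neighbors of odd order of a unimodular lattice equidistribute according to mass, with a power-saving error at prime order. General estimates of this kind follow from [8]. Our first result gives one explicit constant for all orders and layers, including even orders and broken supersymmetry. Its method, restriction to an abelian unipotent subgroup, goes back to Kazhdan and Howe; see [9]. The second result uses the strategy of Schoof and of Edixhoven and Couveignes [10], who compute modulo many small primes. Its converse is in the spirit of Bach and Charles [11].

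Section Two translates gauge models into lattices, and Section Three reviews the cost of quantum counting. Section Four develops the tools, which Section Five applies to the statistics. Section Six concludes.

## 2 Gauge Models and Unimodular Lattices

We use complex fermions, with dot product left minus right. A gauge model has basis vectors $\mathbb 1$, the supersymmetry vector $S$, and
$$\alpha^i=(0^{10}\,|\,2v_i),\qquad v_i\in(-\tfrac12,\tfrac12]^{22},\qquad i=1,\dots,L .$$
The $v_i$ have orders $N_i$ modulo $\mathbb Z^{22}$ and are independent. Thus they generate a copy of $G=\prod_i\mathbb Z_{N_i}$, with $|G|=A+1$. For all basis vectors, including $\mathbb 1$ and $S$, the GSO matrix obeys
$$k_{ij}+k_{ji}\equiv\tfrac12\alpha^i\!\cdot\alpha^j,\qquad k_{ii}+k_{i\mathbb 1}\equiv\tfrac14\alpha^i\!\cdot\alpha^i-s_i,\qquad N_jk_{ij}\equiv0\pmod 2,\tag{2.1}$$
where $s_i$ is the spacetime component. These rules imply the modular invariance conditions on the $\alpha^i$ in the standard form of [1, 4], where $N_i\,\alpha^i\cdot\alpha^i\equiv0 \pmod 8$ is required only for even $N_i$. A charge $Q$ in the sector $\sum_nm_n\alpha^n$ survives if
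$$\alpha^i\cdot Q\equiv\sum_nm_nk_{in}+s_i\pmod 2 .\tag{2.2}$$

The $(\mathbb 1,S)$ block of $k$ does not affect what follows, so we fix it. An *input set* is a choice of the $v_i$ and the remaining entries of $k$. Its *gauge group* is the rank 22 group of the bosonic side, taken up to local isomorphism.

For $1\le i,j\le L$ put $c_{ij}=-k_{ij}/2$ and $\epsilon_i=k_{Si}$, and let $\omega=(1,\dots,1)\in\mathbb Z^{22}$. Then (2.1) forces
$$c_{ij}+c_{ji}\equiv v_i\cdot v_j,\quad N_jc_{ij}\equiv0\pmod1,\qquad \epsilon_i\in\{0,1\},\quad N_i\epsilon_i\equiv0\pmod 2,\tag{2.3}$$
and determines the other entries:
$$k_{iS}=\epsilon_i,\qquad k_{i\mathbb 1}=2c_{ii}-v_i^2,\qquad k_{\mathbb 1i}=-\omega\cdot v_i-k_{i\mathbb 1}.\tag{2.4}$$
Conversely, (2.3) makes $k_{i\mathbb 1}$ an integer with $N_iv_i^2\equiv N_ik_{i\mathbb 1}$ modulo 2. Hence $\omega\cdot N_iv_i\equiv(N_iv_i)^2\equiv N_ik_{i\mathbb 1}$, which gives the one remaining rule, $N_ik_{\mathbb 1i}\equiv0$.

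The $\epsilon_i$ define a character $\epsilon:G\to\mathbb Z_2$. The model has $\mathcal N=4$ if $\epsilon=0$ and $\mathcal N=0$ otherwise [4].

Let $V=\mathbb Q^{22}$ and $\Lambda_0=\mathbb Z^{22}$. A lattice in $V$ is *unimodular* if it is integral and has covolume one. A *$G$-neighbor* of $\Lambda_0$ is a unimodular lattice $\Lambda$ with $\Lambda/(\Lambda\cap\Lambda_0)\cong G$.

**Proposition 1.** *Input sets correspond one-to-one to triples consisting of a $G$-neighbor $\Lambda$, an isomorphism $\Lambda/(\Lambda\cap\Lambda_0)\to G$, and a character $\epsilon$. The roots of the gauge group are the $x\in\Lambda$ with $x^2=2$ and $\epsilon(x)=0$.*

*Proof.* Write $x=v+F$ with $v=\sum_nm_nv_n$ and $F\in\Lambda_0$. Such vectors form a lattice that contains $\Lambda_0$ with index $|G|$. Define $\Lambda$ inside it by
$$v_i\cdot x\equiv\sum_nc_{in}m_n\pmod 1,\qquad i=1,\dots,L.\tag{2.5}$$
By (2.3), the differences of the two sides define a homomorphism to $\prod_iN_i^{-1}\mathbb Z/\mathbb Z$. Independence of the $v_i$ makes it surjective already on $\Lambda_0$. So $\Lambda$ has covolume one, and $x\mapsto m$ identifies $\Lambda/(\Lambda\cap\Lambda_0)$ with $G$. For $x,x'\in\Lambda$,
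$$x\cdot x'=F\cdot F'+v\cdot x'+v'\cdot x-v\cdot v'\equiv\sum_{i,n}m_im'_n(c_{in}+c_{ni}-v_i\cdot v_n)\equiv0\pmod1 ,$$
so $\Lambda$ is integral.

Conversely, given $\Lambda$ and the isomorphism, lift the generators of $G$ to $x_n\in\Lambda$. Let $v_n$ be $x_n$ reduced modulo $\Lambda_0$, and set $c_{in}=v_i\cdot x_n$. This is independent of the lift modulo 1, because $\Lambda\cap\Lambda_0$ pairs integrally with $\Lambda+\Lambda_0$. The same fact gives $N_nc_{in}\equiv0$. Also
$$c_{ij}+c_{ji}-v_i\cdot v_j=x_i\cdot x_j-(x_i-v_i)\cdot(x_j-v_j)\in\mathbb Z .$$
Thus (2.3) holds. The lattice defined by (2.5) contains $\Lambda$ and has the same covolume, so the two constructions are inverse.

A charged gauge boson has $Q=(\pm1,0^9\,|\,x)$ with $x^2=2$. Its projections (2.2) by the $\alpha^i$ are (2.5), and its projection by $S$ is $\epsilon(x)=0$. By (2.4), its projection by $\mathbb 1$ says that $\omega\cdot F+\sum_nm_nk_{n\mathbb 1}$ is even. This holds automatically, since (2.3)–(2.5) give
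$$x^2=F^2+2v\cdot x-v^2\equiv\omega\cdot F+\sum_nm_nk_{n\mathbb 1}\pmod2 .\qquad\square$$

Unimodular lattices of rank 22 are odd, form one genus, and fall into 68 isometry classes [12]. The 68 supersymmetric gauge groups of [4] are therefore the complete list at every layer and order. In particular, the absence of $\mathcal N=4$ models with both an $SU(3)$ and an $SU(2)$ factor, observed there, holds in general.

## 3 The Cost of Quantum Counting

Phase estimation with $k$ control qubits applies the Grover operator to the powers $1,2,\dots,2^{k-1}$. Each application calls the oracle, for a total of $2^k-1$ calls [13]. The quantity $k=\log_2B+6$ in [5] counts the qubits, and the number of calls is about $64B$.

No other black-box method does much better. Determining a count $t$ exactly among $B$ items takes $\Theta\big(\sqrt{(t+1)(B-t+1)}\big)$ quantum queries [13, 14]. We shall see that $t/B$ tends to a constant strictly between 0 and 1 for any nontrivial property of the $\mathcal N=4$ gauge group. The black-box cost is then $\Theta(B)$, the same order as enumeration.

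## 4 Neighboring Lattices

### 4.1 Relative Position

A subscript $p$ denotes $p$-adic completion. Let $\Lambda^{\rm ev}$ be the sublattice of vectors of even norm in a unimodular lattice $\Lambda\subset V$. The three nonzero classes of $(\Lambda^{\rm ev})^*/\Lambda^{\rm ev}$ have norms $1,\frac32,\frac32$ modulo 2. So $\Lambda^{\rm ev}$ is a maximal even lattice, and $\Lambda$ is the only integral lattice properly containing it.

By Eichler's elementary divisor theorem, any two maximal lattices in $V_p$ have a common Witt decomposition [15]. Hence any two unimodular lattices can be written, at every prime including 2, as
$$\Lambda_p=\bigoplus_{i=1}^{m_p}(\mathbb Z_pe_i+\mathbb Z_pf_i)\oplus\Lambda^{\rm an},\qquad \Lambda'_p=\bigoplus_{i=1}^{m_p}(p^{a_i}\mathbb Z_pe_i+p^{-a_i}\mathbb Z_pf_i)\oplus\Lambda^{\rm an}.\tag{4.1}$$
The sums are orthogonal, $e_i^2=f_i^2=0$, $e_i\cdot f_i=1$, and $a_1\ge a_2\ge\dots\ge0$. We have $m_p=11$ if $p\equiv1\pmod 4$ and $m_p=10$ otherwise. At $p=2$ the form on $\Lambda^{\rm an}$ is $-y^2-z^2$.

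The $p$-part of $\Lambda'/(\Lambda\cap\Lambda')$ is $\bigoplus_i\mathbb Z/p^{a_i}$. We call the partition $a$ the *type* at $p$. Thus $G$ determines a type $a(p)$ at each prime, and input sets exist exactly when every $a(p)$ has at most $m_p$ parts.

Fix such a basis of each $\Lambda_{0,p}$. Let $K=\prod_pK_p$ with $K_p=O(\Lambda_{0,p})$. Let $h=(h_p)$, where $h_p$ multiplies $e_i$ by $p^{a_i}$ and $f_i$ by $p^{-a_i}$. By (4.1), the $G$-neighbors form the single orbit $Kh\Lambda_0$.

A *mark* on $\Lambda$ is a nonzero class $u\in\Lambda/2\Lambda$ with $u^2\equiv0\pmod4$. Counting in $\Lambda_0$ shows that there are $2^{20}-1$ marks. The nontrivial characters $\epsilon$ on $h\Lambda_0$ are $x\mapsto x\cdot hu \bmod 2$, where $u$ is a nonempty sum of those 2-adic $e_i$ with $a_i>0$. Each is given by a mark.

The group $K_2$ is transitive on marks. Indeed, $\Lambda^{\rm an}$ contains no mark, so for any mark $u$ there is an isotropic $y$ in the hyperbolic part with $u\cdot y=1$. Then $u-\frac12u^2y$ is isotropic, is congruent to $u$ modulo 2, and spans a hyperbolic plane with $y$. Witt's theorem and the uniqueness of maximal lattices carry it to $e_1$.

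### 4.2 Decay of Correlations

Let $W$ be the sum of the first nine planes in (4.1), with $q(y)=y^2/2$, and let $W_{\mathbb Q}=W\otimes\mathbb Q_p$. Write $h_W$ for the restriction of $h_p$ to $W_{\mathbb Q}$, and set
$$J_p=\int_{\mathbb Q_p}\min(1,|t|^{-1})^3dt=\frac{1-p^{-3}}{1-p^{-2}},\qquad \gamma_p=\frac{J_p}{1-p^{-9}}\cdot\frac{p^2+1}{p^2-1}.$$

**Lemma 2.** *Let $\pi$ be a unitary representation of $W_{\mathbb Q}\rtimes O(W_{\mathbb Q})$ with no nonzero $W_{\mathbb Q}$-invariant vector. Suppose that $\eta$ is $O(W)$-invariant and that $\xi$ has an $O(W)$-orbit of size $\kappa$. Then*
$$|\langle\pi(h_W)\xi,\eta\rangle|\le\sqrt\kappa\;\gamma_p\,p^{-(a_1+\dots+a_6)}\,\|\xi\|\,\|\eta\| .$$

*Proof.* For $d\in\mathbb Z$ let $C_d=W\cap p^dh_W^{-1}W$. Let $\beta(d)$ be the supremum, over primitive $y\in W$, of the probability that $ky\in C_d$ for Haar-random $k\in O(W)$. We first bound $\beta(d)$.

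The group $O(W)$ is transitive on primitive vectors with $q=c$. So $ky$ is distributed in proportion to the density
$$D(C)=\lim_{n\to\infty}p^n\,{\rm vol}\{y\in C:q(y)\equiv c \bmod p^n\}.$$
By Hensel's lemma and a count modulo $p$, the primitive vectors have density at least $1-p^{-9}$.

The set $C_d$ is a box whose part in the $i$-th plane has volume $p^{-b_i(d)}$, where
$$b_i(d)=(d+a_i)_++(d-a_i)_+\ \ge\ 2d_+ .$$
Let $\psi$ be the standard additive character of $\mathbb Q_p$. The integral of $\psi(tq)$ over that part is $\min(p^{-b_i(d)},|t|^{-1})$. Fourier inversion gives
$$D(C_d)\le\int_{\mathbb Q_p}\prod_{i=1}^9\min(p^{-b_i(d)},|t|^{-1})\,dt\le J_p\,p^{-4d_+}\prod_{i=1}^6p^{-b_i(d)}.\tag{4.2}$$
In the last step we bounded the first six factors by $p^{-b_i(d)}$ and the other three by $\min(p^{-2d_+},|t|^{-1})$. Since $b_i(d)+b_i(-d)=2\max(a_i,|d|)\ge2a_i$,
$$\sqrt{\beta(d)\beta(-d)}\le\frac{J_p}{1-p^{-9}}\;p^{-2|d|}\,p^{-(a_1+\dots+a_6)}.\tag{4.3}$$

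Now identify $W_{\mathbb Q}$ with its dual, and let $\mathsf P$ be the spectral measure of its action. Then $\mathsf P(\{0\})=0$, and $\pi(g)\mathsf P(C)\pi(g)^{-1}=\mathsf P(gC)$ for $g\in O(W_{\mathbb Q})$. Put $W_j=p^jW\setminus p^{j+1}W$, $\xi_j=\mathsf P(W_j)\xi$ and $\eta_j=\mathsf P(W_j)\eta$. We have
$$|\langle\pi(h_W)\xi_j,\eta_{j+d}\rangle|\le\|\mathsf P(W_j\cap h_W^{-1}W_{j+d})\xi\|\;\|\mathsf P(W_{j+d}\cap h_WW_j)\eta\| .$$

The measure $\|\mathsf P(\cdot)\xi\|^2$ is at most $\kappa$ times its $O(W)$-average, and the measure for $\eta$ is invariant. Also $h_W^{-1}$ is conjugate to $h_W$ in $O(W_{\mathbb Q})$ by an element of $O(W)$. The right side is therefore at most $\sqrt{\kappa\,\beta(d)\beta(-d)}\,\|\xi_j\|\,\|\eta_{j+d}\|$. Sum over $j$ by Cauchy–Schwarz, and then over $d$ using (4.3). $\square$

### 4.3 Chains of Neighbors

Fix $p$ and a type $a$. Put $e=a_1$ and $r_j=\#\{i:a_i\ge j\}$. A *chain* is a sequence $\Lambda^0,\dots,\Lambda^e$ of unimodular lattices that agree away from $p$, in which $(\Lambda^{j-1},\Lambda^j)$ has type $(1^{r_j})$ and
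$$\Lambda^{j+1}\cap p^{-1}\Lambda^{j-1}\subset\Lambda^j,\qquad 1\le j<e.\tag{4.4}$$

**Lemma 3.** *Taking endpoints is a bijection from chains to pairs that agree away from $p$ and have type $a$ at $p$. Its inverse is*
$$\Lambda^j=(\Lambda^e\cap p^{-j}\Lambda^0)+p^j\Lambda^0 .\tag{4.5}$$

*Proof.* In the basis (4.1), formula (4.5) replaces $a_i$ by $\min(a_i,j)$. So it defines unimodular lattices, and inspection shows that they form a chain.

Conversely, take any chain. We claim that $\Lambda^n\cap p^{-(n-1)}\Lambda^0\subset\Lambda^{n-1}$, which is clear for $n=1$. For larger $n$ and $x$ in the left side, $px$ lies in $\Lambda^{n-1}\cap p^{-(n-2)}\Lambda^0$. By induction it lies in $\Lambda^{n-2}$, and (4.4) then gives $x\in\Lambda^{n-1}$.

Iterating the claim gives $\Lambda^e\cap p^{-j}\Lambda^0\subset\Lambda^j$. Also $p^j\Lambda^0\subset\Lambda^j$. So the right side of (4.5) is a unimodular sublattice of $\Lambda^j$ and must equal it. The $r_j$ then determine the type of the endpoints. $\square$

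### 4.4 Frobenius Elements

For a permutation $\sigma$ of the 22 coordinates, let $R_\sigma\subset\Lambda_0$ be spanned by the differences of coordinate vectors that lie in a common cycle. Fix $R=R_\sigma$; the main case is $R=0$. Let $Y_R$ be the finite set of unimodular lattices containing $R$, up to rotations of $V$ that fix $R$ pointwise. For a function $w$ on $Y_R$ define
$$(T_{p,a}w)(\Lambda)=\sum w(\Lambda').$$
The sum runs over the $\Lambda'\supset R$ that agree with $\Lambda$ away from $p$ and have type $a$ at $p$. Thus $T_{p,a}$ is an integer matrix of fixed size.

We need two facts about a positive definite rational quadratic space $U$ of dimension $n\ge3$. For an automorphic eigenform on $SO(U)$ unramified at $p$, let $H_p(t)$ be the characteristic polynomial of $p^{(n-2)/2}$ times its Satake parameter, in the standard representation of dimension $2\lfloor n/2\rfloor$.

**(a) Satake's isomorphism and Macdonald's formula [16].** The coefficients of $H_p$ are eigenvalues of $\mathbb Z[1/p]$-combinations of the $T_{p,a}$. Conversely, the eigenvalue of $T_{p,a}$ is an integer polynomial in $p^{\pm1}$ and these coefficients. That polynomial depends only on $n$, on $a$, and on whether $SO(U_p)$ is split.

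**(b) Shin's theorem [17, Theorem 3.2.7].** Suppose that the eigenform is unramified outside a finite set $\Sigma$ containing the bad primes of $U$. Suppose also that its infinitesimal character has distinct eigenvalues in the standard representation. Then for every $\ell$ there is an $\ell$-adic Galois representation, unramified outside $\Sigma\cup\{\ell\}$, whose Frobenius at each $p\notin\Sigma\cup\{\ell\}$ has characteristic polynomial $H_p$.

Shin assumes the twisted weighted fundamental lemma, which is proved in the recent preprint [18]. Only the next lemma and Theorem 6(b) depend on it.

**Lemma 4.** *There is a constant $C$ with the following property. For each prime $\ell>C$ there is a Galois number field $E_\ell$ of degree at most $\ell^C$, unramified outside $\ell$ and the primes up to $C$. For all primes $p>C$ with $p\ne\ell$, the matrix $T_{p,a}\bmod\ell$ depends only on $a$ and the Frobenius class of $p$ in ${\rm Gal}(E_\ell/\mathbb Q)$.*

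*Proof.* Put $U=R^\perp$. The determinant of $R$ is the product of the cycle lengths, so $R_p$ is an orthogonal summand of $\Lambda_p$ for $p>22$. Functions on $Y_R$ are thus automorphic forms on $SO(U)$ of trivial weight and finitely many fixed levels, unramified at $p>22$.

The $T_{p,a}$ with $p>22$ are their Hecke operators. They commute and are self-adjoint for the mass inner product. Choose a common eigenbasis with entries in the integers of a number field $E$. For large $\ell$ it remains a basis modulo a prime $\lambda\mid\ell$ of $E$. So it is enough to treat each eigenvalue modulo $\lambda$.

If $n=\dim U=1$ there are no neighbors. If $n=2$ the eigenforms are characters of fixed ring class groups, and the claim is class field theory. If $n\ge3$ is odd, (b) applies directly.

For even $n\ge4$ the trivial weight fails the hypothesis of (b), since zero occurs twice in its infinitesimal character. We replace it by the weight $(1,\dots,1)$, which satisfies the hypothesis. Shrink the level at $\ell$ to the principal congruence subgroup. This subgroup acts trivially on the coefficient lattice modulo $\ell$, and by Minkowski's lemma all arithmetic stabilizers become trivial.

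The integral forms of weight $(1,\dots,1)$ then reduce to a direct sum of copies of the trivial-weight forms in characteristic $\ell$, compatibly with the Hecke operators away from $\ell$. By the Deligne–Serre lifting lemma [19, Lemme 6.11], our eigenvalues modulo $\lambda$ lift to weight $(1,\dots,1)$. Now (b) applies to the lift.

In either parity we obtain a semisimple Galois representation in characteristic $\ell$ with Frobenius polynomials $H_p\bmod\lambda$. By (a) these polynomials have coefficients in the residue field of $\lambda$, so the representation is defined over that field [19, Lemme 6.13]. Its image has order at most $\ell^{484[E:\mathbb Q]}$.

Let $E_\ell$ be the compositum of the fields cut out by these boundedly many representations, the $\ell$-th cyclotomic field, and the discriminant field of $U$. The Frobenius class of $p$ determines each $H_p\bmod\lambda$, the residue $p\bmod\ell$, and whether $SO(U_p)$ is split. Fact (a) completes the proof. $\square$

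## 5 Statistics at Every Layer and Order

Throughout, $M$ is a fixed property of the gauge group, such as having an $SU(5)$ factor.

### 5.1 Limiting Frequencies

Let $\mathcal P_4(M)$ and $\mathcal P_0(M)$ be the fractions of the $\mathcal N=4$ and $\mathcal N=0$ input sets that have property $M$. If $r$ of the orders are even, a fraction $2^{-r}$ of all input sets have $\mathcal N=4$.

Give each of the 68 lattices the probability
$$\mu(\Lambda)=\frac1{\mathfrak m\,|{\rm Aut}\,\Lambda|},\qquad \mathfrak m=\sum_\Lambda\frac1{|{\rm Aut}\,\Lambda|}\approx3.377\times10^{-11},$$
where $\mathfrak m$ is the Minkowski–Siegel mass [12]. Let $\mu_4(M)$ be the probability that the roots of $\Lambda$ give a group with property $M$. Let $\mu_0(M)$ be the same probability for the roots with $x\cdot u$ even, where $u$ is a uniformly random mark. Finally, put
$$\Delta=\prod_pp^{a_1(p)+\dots+a_6(p)}.$$
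Then $\Delta=A+1$ for $L\le6$, and $\Delta\ge(A+1)^{6/11}$ whenever input sets exist.

**Theorem 5.** *For every layer and all orders at which the fractions are defined,*
$$|\mathcal P_4(M)-\mu_4(M)|\le\frac{7\times10^8}{\Delta},\qquad|\mathcal P_0(M)-\mu_0(M)|\le\frac{2^9\cdot7\times10^8}{\Delta}.$$

*Proof.* Let $\mathbb A_f$ be the finite adeles, and give $Z=O(V)(\mathbb Q)\backslash O(V)(\mathbb A_f)$ its invariant probability measure. Then $Z/K$ is the set of 68 classes, with measure $\mu$. Let $\pi$ be right translation on $L^2(Z)$.

Take $u=0$ for $\mathcal N=4$. For $\mathcal N=0$, take $u$ to be one of the sums of the $e_i$ in Section 4.1. Let $\Phi(g)$ be the indicator that $(g\Lambda_0,gu)$ has property $M$, minus $\mu_4(M)$ or $\mu_0(M)$ respectively. Since $K_2$ is transitive on marks, $\Phi$ has mean zero, and $\|\Phi\|\le\frac12$.

Let $\varphi$ be the indicator of the class of $\Lambda_0$. Its squared norm is
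$$\mu_*=(2^{22}\,22!\,\mathfrak m)^{-1},\qquad \mu_*^{-1/2}<4\times10^8 .$$
By Proposition 1 and Section 4.1, the difference to be bounded is an average over $u$ of
$$\int_K\Phi(kh)\,dk=\frac{\langle\pi(h)\Phi,\varphi\rangle}{\mu_*}=\frac1{\mu_*}\Big\langle\prod_{p\,\mid\,|G|}t_p\,\Phi,\ \varphi\Big\rangle .\tag{5.1}$$
Here $t_p$ is $\pi(h_p)$ followed by averaging over $K_p$. We apply $t_2$ first if it occurs, so that every step produces a $K$-invariant function of mean zero.

Let $\mathcal H_p$ be the orthogonal complement of the ${\rm Spin}(V_p)$-invariant vectors. By strong approximation, a function invariant under both $K$ and ${\rm Spin}(V_p)$ is constant on spinor genera [15]. There is only one spinor genus, because every $K_p$ contains reflections with all unit spinor norms. Hence every $K$-invariant function $\eta$ of mean zero lies in $\mathcal H_p$.

The Eichler transformations attached to $e_{10}$ and $W_{\mathbb Q}$ form a closed noncompact subgroup isomorphic to $W_{\mathbb Q}$. It lies in the image of ${\rm Spin}(V_p)$ and is normalized by $O(W_{\mathbb Q})$. By the Howe–Moore theorem [20], it fixes no nonzero vector of $\mathcal H_p$. Thus Lemma 2 applies on $\mathcal H_p$.

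Write $h_p=h_Wh'$, where $h'$ commutes with $O(W_{\mathbb Q})$. For the current function $\xi$, apply Lemma 2 to the projection of $\pi(h')\xi$ on $\mathcal H_p$ and to an arbitrary $\eta$ as above. This gives
$$\|t_p\xi\|\le\sqrt\kappa\,\gamma_p\,p^{-(a_1+\dots+a_6)}\|\xi\| .$$
We have $\kappa=1$ except for $\mathcal N=0$ at $p=2$, where $\kappa\le|W/2W|=2^{18}$. Finally,
$$\prod_p\gamma_p=\frac52\,\frac{\zeta(2)\zeta(9)}{\zeta(3)}<3.43 .$$
So (5.1) is at most $\sqrt\kappa\cdot3.43\cdot\frac12\cdot4\times10^8/\Delta$ in absolute value. $\square$

**The limit for $\mathcal N=4$.** Each $\Lambda^{\rm ev}$ is the orthogonal complement of two orthogonal roots in a Niemeier lattice $\mathsf N$ [12]. There are two ways to glue the complement to the ordered pair. Therefore
$$\mu(\Lambda)=\frac{\nu}{2\,\mathfrak m\,|{\rm Aut}\,\mathsf N|},$$
where $\nu$ counts the ordered pairs of roots with complement $\Lambda^{\rm ev}$. The gauge roots are the roots of $\mathsf N$ orthogonal to the pair. With the group orders of [12], seven gauge groups account for more than 95% of the input sets in the limit.

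| $\mathsf N$ | Order of ${\rm Aut}\,\mathsf N$ | $\nu$ | Gauge group | $\mu$ |
|---|---|---|---|---|
| $A_3^8$ | $24^8\cdot2688$ | $96\cdot84$ | $SU(4)^6\,SU(2)^2\,U(1)^2$ | 40.4% |
| $A_4^6$ | $120^6\cdot240$ | $120\cdot100$ | $SU(5)^4\,SU(3)^2\,U(1)^2$ | 24.8% |
| $A_2^{12}$ | $6^{12}\cdot190080$ | $72\cdot66$ | $SU(3)^{10}\,U(1)^2$ | 17.0% |
| $A_5^4D_4$ | $720^4\cdot192\cdot48$ | $120\cdot90$ | $SU(6)^2\,SU(4)^2\,SO(8)\,U(1)^2$ | 6.5% |
| $A_5^4D_4$ | $720^4\cdot192\cdot48$ | $2\cdot120\cdot24$ | $SU(6)^3\,SU(4)\,SU(2)^3\,U(1)$ | 3.4% |
| $A_6^4$ | $5040^4\cdot24$ | $168\cdot126$ | $SU(7)^2\,SU(5)^2\,U(1)^2$ | 2.0% |
| $A_4^6$ | $120^6\cdot240$ | $120\cdot6$ | $SU(5)^5\,U(1)^2$ | 1.5% |

Summing the same formula, an $SU(3)$ factor has limiting frequency 42.1%, an $SU(5)$ factor 28.3%, and an $SO(10)$ factor 0.89%. These figures weight input sets, as in [5], whereas the tables of [4] count each distinct group once.

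**Sharpness.** Take $L=1$ with odd prime order $p$, and let $\chi=(-1)^{(p-1)/2}$. The neighbors correspond to the $(p^{21}-1)/(p-1)+\chi p^{10}$ isotropic lines modulo $p$. Each of the 924 roots of $\Lambda_0$ lies in $(p^{20}-1)/(p-1)$ neighbors. Every other vector of norm 2 in $p^{-1}\Lambda_0$ lies in exactly one.

The total number of vectors of norm 2 in $p^{-1}\Lambda_0$ is the number of representations of $2p^2$ by 22 squares. Separating the Eisenstein and cuspidal parts of the theta series [21] gives
$$\rho\,(p^{20}+\chi p^{10}+1)+O(p^{11}),\qquad\rho=\frac{4194300}{50521}\approx83.02 .$$
The mean dimension of the gauge group is therefore
$$22+\rho+\frac{924-\rho}{p}+O(p^{-2}).$$
This mean is a fixed linear combination of the 68 frequencies, so the rate $1/A$ cannot be improved.

**Permutations.** References [3, 5] identify input sets that differ by a permutation of the 22 fermions. This reweights each set by the order of its stabilizer, which lies between 1 and $22!$. The stabilizer is nontrivial only if $\Lambda$ contains a difference $x$ of two coordinate vectors.

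The orbit $K_px$ is open in the quadric $q=1$ of $\Lambda_{0,p}^{\rm ev}$. For odd $p$ it is the whole quadric, whose density is at least $1-p^{-11}$. The Fourier bound (4.2) with $d=0$ shows that the part lying in $h_p\Lambda_{0,p}$ has density at most $J_p\,p^{-(a_1+\dots+a_6)}$; the remaining coordinates contribute a factor of at most one.

Multiplying over $p$, we find that $x\in\Lambda$ with probability $O(1/\Delta)$. Theorem 5 therefore holds in this convention as well, with larger constants.

### 5.2 Exact Counts

We now allow $M$ to specify the supersymmetry too. When input sets exist there are at least $|{\rm Aut}\,G|$ of them, so $\log A=O(\log B)$.

**Theorem 6.** *Consider the exact number of input sets with property $M$ and orders $N_1,\dots,N_L$, counted either individually or up to permutation.*

*(a) A deterministic classical algorithm computes it in time polynomial in $\log A$ and the largest prime factor of the orders.*

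*(b) For every $b$ there is a Boolean circuit of size $b^{O(1)}$ that computes it for all orders with $A<2^b$, given their prime factorizations. Without the factorizations, a bounded-error quantum circuit of size $b^{O(1)}$ computes it.*

*(c) Factoring integers reduces in randomized polynomial time to the individual count at layer one.*

*Proof.* Let $B_R(M)$ count the input sets with property $M$ for which $R\subset\Lambda$. The individual count is $B_0(M)$. By (2.5), a permutation $\sigma$ fixes an input set exactly when $R_\sigma\subset\Lambda$. Burnside's lemma gives the count up to permutation as $\frac1{22!}\sum_\sigma B_{R_\sigma}(M)$. It is therefore enough to treat one $R$.

For $\Lambda\in Y_R$, let $w(\Lambda)$ count the pairs $(\Lambda',\epsilon)$ with property $M$ in which $\Lambda'\supset R$ agrees with $\Lambda$ away from 2 and has type $a(2)$ there. Changing the lattice one prime at a time, Proposition 1 gives
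$$B_R(M)=|{\rm Aut}\,G|\cdot\Big(\prod_{p\ {\rm odd}}T_{p,a(p)}\;w\Big)(\Lambda_0).\tag{5.2}$$
The order of ${\rm Aut}\,G$ is given by a standard product formula in the types.

*(a)* Factor the orders by trial division. To evaluate $T_{p,a}$ or $w$, count the chains of Lemma 3, with $\Lambda^e$ the given lattice and $\Lambda^0$ the neighbor being summed over. By (4.5), all members of the chain contain $R$ if its endpoints do. Also
$$\Lambda^0\cap\Lambda^1=(\Lambda^0\cap\Lambda^e)+p\Lambda^0 .$$
So at $p=2$ the allowed characters $\epsilon$ depend only on the pair $(\Lambda^0,\Lambda^1)$.

Condition (4.4) involves only three consecutive lattices. The weighted number of ways to complete a chain below $(\Lambda^j,\Lambda^{j+1})$ therefore depends only on the class of that pair under rotations fixing $R$. It is obtained from the corresponding numbers at level $j-1$ by one matrix multiplication.

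There are $p^{O(1)}$ classes of pairs, since the second lattice lies between $p$ and $p^{-1}$ times the first. We can list them and build the matrices in time $p^{O(1)}$, because isometry testing in fixed dimension takes polynomial time. At most $\log_2(A+1)$ multiplications are needed for each prime, on integers of $O(\log A)$ digits.

*(b)* Part (a) handles $w$ and the primes up to the constant $C$ of Lemma 4. For a larger prime $p$, the entries of $T_{p,a}$ are at most the number of lattices between $p^{a_1}\Lambda$ and $p^{-a_1}\Lambda$. That number is at most $p^{968a_1}\le2^{968b}$. Choose primes $\ell>C$ of size $O(b)$ whose product exceeds $2^{969b}$. Even if $\ell=p$ must be omitted, the residues of $T_{p,a}$ modulo these primes determine it.

For each $\ell$, store the following data in the circuit:

- the multiplication table of the ring of integers $\mathcal O$ of $E_\ell$, in an LLL-reduced basis;
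- the matrices of the Galois automorphisms in that basis;
- the value of $T_{p,a}\bmod\ell$ for each automorphism, regarded as a Frobenius element, and each of the at most $(b+1)^{11}$ types.

These data have polynomial size. Indeed, let $D\le\ell^C$ be the degree of $E_\ell$. Serre's bound [22, Proposition 6] gives $\log|{\rm disc}\,E_\ell|=O(D\log\ell)$. In the Minkowski embedding every nonzero algebraic integer has length at least one. The vectors of a reduced basis therefore have length at most $2^{D^2}|{\rm disc}\,E_\ell|^{1/2}$. By Cramer's rule, the structure constants and the matrix entries have $D^{O(1)}$ digits.

Given $p$, compute $x^p$ in $\mathcal O/p\mathcal O$ for each basis element $x$ by repeated squaring. An automorphism $\tau$ is a Frobenius element above $p$ exactly when the elements $x^p-\tau(x)$ generate a proper ideal. Linear algebra over $\mathbb F_p$ tests this for every $\tau$.

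The circuit then reads off $T_{p,a}\bmod\ell$, applies the Chinese remainder theorem, and evaluates (5.2). For the quantum statement, first factor the orders by Shor's algorithm [23].

*(c)* Take $L=1$ and odd order $N$, and let $M$ be the property that always holds. By Proposition 1 the count is a positive multiple of $|{\rm Aut}\,\mathbb Z_N|=\phi(N)$, with $O(\log N)$ digits. Given such a multiple, one factors $N$ in randomized polynomial time [24]. $\square$

## 6 Conclusion

Black-box quantum counting gives no asymptotic gain for the exact gauge group statistics of these models. Their arithmetic structure reduces the cost from a power of the order to a power of its logarithm. The only quantum step is to factor the orders, and circuits of this size could dispense with it only if factoring itself had small classical circuits. For approximate statistics at large order no search is needed, since the frequencies converge to the masses of 68 lattices and their marks.

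Three limitations remain. The circuits of Theorem 6(b) contain number fields that depend only on the input length, and we have not shown how to find those fields efficiently. The constants in Theorem 5 are large, so that theorem says little about the orders enumerated so far. Finally, we have treated only gauge models, and not basis vectors that also act on the supersymmetric side.

## References

1. I. Antoniadis, C. Bachas and C. Kounnas, Nucl. Phys. B289 (1987) 87; H. Kawai, D. Lewellen and S.-H. Tye, Nucl. Phys. B288 (1987) 1.
2. K. Dienes and M. Lennek, Phys. Rev. D75 (2007) 026008.
3. M. Robinson, G. Cleaver and M. Hunziker, arXiv:0809.5094.
4. D. Moore et al., arXiv:1107.5758; D. Moore, J. Greenwald and G. Cleaver, arXiv:1302.5353.
5. M. Robinson and G. Cleaver, *Grover's Quantum Search Algorithm and Free Fermionic Heterotic Models*, arXiv:0810.1296.
6. W. Lerche, D. Lüst and A. Schellekens, Nucl. Phys. B287 (1987) 477; F. Beye, arXiv:1410.4797.
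7. G. Chenevier, *Statistics for Kneser p-neighbors*, arXiv:2104.06846; *Unimodular hunting*, arXiv:2410.18788.
8. L. Clozel, H. Oh and E. Ullmo, Invent. Math. 144 (2001) 327; H. Oh, Duke Math. J. 113 (2002) 133.
9. J.-S. Li and C.-B. Zhu, Math. Ann. 305 (1996) 249.
10. R. Schoof, Math. Comp. 44 (1985) 483; B. Edixhoven, J.-M. Couveignes et al., arXiv:math/0605244.
11. E. Bach and D. Charles, arXiv:0708.1192.
12. J. Conway and N. Sloane, *Sphere Packings, Lattices and Groups*, Chapter 16; O. King, arXiv:math/0012231, Table 3.
13. G. Brassard, P. Høyer, M. Mosca and A. Tapp, arXiv:quant-ph/0005055.
14. R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM 48 (2001) 778; A. Nayak and F. Wu, Proc. STOC (1999) 384.
15. M. Eichler, *Quadratische Formen und orthogonale Gruppen*, §9; O. T. O'Meara, *Introduction to Quadratic Forms*, §§82, 91, 102, 104.
16. I. Satake, Publ. Math. IHÉS 18 (1963) 5; I. Macdonald, *Spherical Functions on a Group of p-adic Type* (1971).
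17. S. W. Shin, *Weak transfer from classical groups to general linear groups*, Essential Number Theory 3 (2024) 19.
18. C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.
19. P. Deligne and J.-P. Serre, Ann. Sci. ENS 7 (1974) 507.
20. R. Howe and C. Moore, J. Funct. Anal. 32 (1979) 72.
21. E. Grosswald, *Representations of Integers as Sums of Squares* (1985).
22. J.-P. Serre, Publ. Math. IHÉS 54 (1981) 123.
23. P. Shor, SIAM J. Comput. 26 (1997) 1484.
24. G. Miller, J. Comput. System Sci. 13 (1976) 300; E. Bach, G. Miller and J. Shallit, SIAM J. Comput. 15 (1986) 1143.
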